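\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theoi}{Theorem}
\newtheorem{cori}[theoi]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\EV}{\mathcal E_V}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathbf M}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vb}{\overline V}
\newcommand{\dd}{\mathrm d}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Explicit Bernstein--Sato polynomials]{Explicit Bernstein--Sato polynomials for several analytic functions: the optimal shift}
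\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabbah's construction of Bernstein--Sato polynomials for $p$ analytic functions depends on a vector $\kappa\in\N^p$ which compares a multifiltration with its saturation. Bahloul computed such a vector from the Gr\"obner fan when $p=2$. We do so for every $p$ and every ideal. For the annihilator of $f_1^{s_1}\cdots f_p^{s_p}$ in $n$ variables, we then show that $\kappa=(n-1,\dots,n-1)$ always works, and that for $p\ge2$ no entry can be lowered. We also obtain a closed formula for a Bernstein--Sato polynomial in terms of a log resolution.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

Let $f_1,\dots,f_p\in\cO_n=\C\{x_1,\dots,x_n\}$ be nonzero germs vanishing at the origin, and let $\D_n$ be the ring of differential operators over $\cO_n$. For $v\in\N^p$, the Bernstein--Sato ideal $\B^v(f)$ consists of the $b\in\C[s_1,\dots,s_p]$ such that
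\[
b(s)f^s\in\D_n[s]f^{s+v}.
\]
For $p=1$ it is nonzero by the work of Bernstein \cite{Be}, Bj\"ork \cite{Bj} and Kashiwara \cite{Ka}. For general $p$ this is a theorem of Sabbah \cite{Sab}, refined by Gyoja \cite{Gy}. The finiteness statement on which it rests was established with Gr\"obner fans by Bahloul \cite{Ba} and by Castro-Jim\'enez and Granger \cite{CG}. Our aim is to determine the constant in that statement. We first explain where this constant occurs.

Let $\D$ be the ring of differential operators over $\cO=\C\{x,t_1,\dots,t_p\}$, let $I\subset\D$ be a left ideal, and let $\delta$ be the class of $1$ in $M=\D/I$. The \emph{weight} of a monomial $x^\alpha t^\mu\p_x^\beta\p_t^\nu$ is $\nu-\mu\in\Z^p$. We order $\Z^p$ componentwise, write $\e_j$ for its basis and $\one$ for $(1,\dots,1)$, and regard $L\in\R_{\ge0}^p$ as a linear form on it. Let $V_w(M)$, resp.\ $V^L_k(M)$, be the image of the operators whose weights $a$ all satisfy $a\le w$, resp.\ $L(a)\le k$. The \emph{saturation} of $V$ is
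\[
\Vb_w(M)=\bigcap_{L\in\R_{\ge0}^p}V^L_{L(w)}(M).
\]
Sabbah's proof takes $I=\operatorname{Ann}_\D f^s$, with $s_j=-\p_{t_j}t_j$, and has two steps. We quote them as in the introduction of \cite{Ba}.

\begin{description}
\item[Step 1] (\cite[I, 3.1.1]{Sab}, \cite{Gy}.) For $I=\operatorname{Ann}_\D f^s$ and nonzero $L\in\N^p$, there is a nonzero polynomial $b_L$ in one variable, with roots in $\Q_{<0}$, such that
\begin{equation}\label{bL}
b_L(L(s)-k)\,V^L_k(M)\subset V^L_{k-1}(M)\qquad(k\in\Z).
\end{equation}
\item[Step 2] Let $I$ be arbitrary. Let $\EV$ be its $V$-Gr\"obner fan (see \S\ref{s:std}) and $\cL(\EV)$ the set of primitive generators of its rays. Then
\begin{equation}\label{rays}
\Vb_w(M)=\bigcap_{L\in\cL(\EV)}V^L_{L(w)}(M),
\end{equation}
and there is $\kappa\in\N^p$ with $\Vb_w(M)\subset V_{w+\kappa}(M)$ for all $w\in\Z^p$. We call such a $\kappa$ an \emph{admissible shift}.
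\end{description}
Together they give, for every admissible shift,
\begin{equation}\label{product}
\prod_{L\in\cL(\EV)}\ \prod_{0\le k<L(v+\kappa)}b_L(L(s)+k)\ \in\ \B^v(f).
\end{equation}

For $p=2$, Bahloul reads an admissible shift $(\kappa^1,0)$ off the standard bases attached to $\EV$ \cite[Th\'eor\`eme 2 bis]{Ba}. He leaves the case $p\ge3$ open. Our first result settles it. Consider the standard bases attached to the $p$-dimensional cones of $\EV$. Let $d$ be the largest order of their elements, let $A_j$ be the largest exponent of $t_j$ in their leading monomials, and put $A=(A_1,\dots,A_{p-1})$. (If $I=0$, these numbers are $0$.)

\begin{theoi}\label{T1}
For every $p$, every left ideal $I\subset\D$ and every $w\in\Z^p$,
\[
\Vb_w(M)\subset\sum_{\nu\in\N^{p-1},\ |\nu|\le(p-1)d}V_{w+(A+\nu,\,0)}(M).
\]
In particular $\big(A_1+(p-1)d,\dots,A_{p-1}+(p-1)d,\,0\big)$ is an admissible shift.
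\end{theoi}

For $p=2$ this gives $(A_1+d,0)$, which is an upper bound for Bahloul's shift. The bound on $|\nu|$ has the right order of magnitude (Remark \ref{r:linear}).

For the ideal used in \eqref{product} much more is true. No standard basis has to be computed, and the best uniform answer can be determined.

\begin{theoi}\label{T2}
Let $I=\operatorname{Ann}_\D f^s$.
\begin{enumerate}
\item[(a)] For every $w\in\Z^p$,
\[
\Vb_w(M)\subset\sum_{\nu\in\N^p,\ |\nu|\le n-1}V_{w+\nu}(M)\subset V_{w+(n-1)\one}(M).
\]
\item[(b)] Let $p\ge2$. A vector $\kappa\in\N^p$ is admissible for all $p$-tuples $f$ in $n$ variables if and only if $\kappa\ge(n-1)\one$.
\end{enumerate}
\end{theoi}

Thus, already for $p=n=2$, the shift $(1,1)$ is always admissible, whereas $\kappa^1$ is unbounded as $f$ varies.

The proof also removes the unknown polynomials $b_L$ from \eqref{product}. Let $\pi$ be a log resolution of $f_1\cdots f_p$ as in \S\ref{s:res}, with divisors $E_i$. Put $N_i(s)=\sum_j\ord_{E_i}(f_j\circ\pi)s_j$, and let $k_i$ be the order of the Jacobian of $\pi$ along $E_i$.

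\begin{cori}\label{C3}
For every $v\in\N^p$, formula \eqref{product} holds with $\kappa=(n-1)\one$, and
\[
\prod_i\ \prod_{k_i<k\le N_i(v+(n-1)\one)}\big(N_i(s)+k\big)\ \in\ \B^v(f).
\]
\end{cori}

The closest earlier results are the following. Budur, van der Veer and Van Werde \cite{BVV}, extending Lichtin \cite{Li}, show that each codimension-one component of the zero locus of $\B^v(f)$ has the form $N_i(s)+k=0$ with $k>k_i$. For algebraic $f$, Guo and Xiang \cite{GX} add the bound $k\le N_i(v+(n-1-\delta_f)\one)$, where $\delta_f$ is the minimum of $n-1$ and the minimal exponent of $f_1\cdots f_p$. For those components their bound is finer than ours. Corollary \ref{C3} gives an actual element of the ideal, so it also controls the multiplicities and the components of higher codimension. Davis and Yang \cite{DY} study a canonical multivariate $V$-filtration and control its walls by a resolution. The localization at points of $\C^p$ in \S\ref{s:comp} is the device behind their uniqueness theorem. Deducing a generation level from local vanishing, as in \S\ref{s:lattice}, is a method from the theory of Hodge ideals \cite{Sai3,MP}.

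Section 1 collects the results we use. Theorem \ref{T1} is proved in Section 2. Theorem \ref{T2} and Corollary \ref{C3} are proved in Section 3.

\section{Background and preparatory results}

\subsection{Standard bases and normal forms}\label{s:std}

Let $\D\langle z\rangle$ be the homogenized ring, in which $z$ is central and $[\p,\varphi]=\p(\varphi)z$ for a coordinate derivative $\p$ and $\varphi\in\cO$. It is graded by the \emph{degree} in $\p_x,\p_t,z$. We give $z$ weight $0$. The homogenized ideal $h(I)$ is spanned by the homogeneous operators that fall into $I$ when $z=1$. Put
\[
\bM=\D\langle z\rangle/h(I)=\bigoplus_{k\ge0}\bM_k .
\]
Each $\bM_k$ is a finite $\cO$-module, and setting $z=1$ embeds it in $M$. In particular $z$ is injective on $\bM$.

Let $\mathcal U$ be the set of linear forms on the exponents $(\alpha,\mu,\beta,\nu)$ that are $\le0$ on each coordinate and $\ge0$ on the product of a coordinate with its derivative. It contains $\R^p_{\ge0}$, acting through the weight. For $L\in\mathcal U$, let $\ord^L(P)$ be the maximum of $L$ on the monomials of $P$. Monomials are compared by degree, then by $L$, then by $|\beta|+|\nu|$, and finally by the reverse of a fixed monomial order $<_0$. We use two results of Assi, Castro-Jim\'enez and Granger \cite{ACG}, recalled in \cite[\S1]{Ba}.
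\begin{itemize}
\item \emph{Division.} For $L\in\mathcal U$, any $P$ can be divided by a finite family in $\D\langle z\rangle$. No monomial of the remainder $R$ is divisible by a leading monomial of the family, and $\ord^L(R)\le\ord^L(P)$. The remainder depends on $L$ only through these leading monomials.
\item \emph{The fan.} There is a finite partition $\EV$ of $\R^p_{\ge0}$ into convex rational polyhedral cones, on each of which the reduced minimal standard basis of $h(I)$ and its leading monomials are constant. These bases are homogeneous.
\end{itemize}

Below, $\sigma$ is always a $p$-dimensional cone of $\EV$. The closures $\bar\sigma$ cover $\R^p_{\ge0}$. A monomial is \emph{$\sigma$-standard} if it is divisible by no leading monomial of the basis attached to $\sigma$. Each $m\in\bM_k$ has a unique representative $R_\sigma(m)$ of degree $k$ involving only $\sigma$-standard monomials. For $L\in\R^p_{\ge0}$, let $\ord^L(m)$ be the infimum of $\ord^L(P)$ over the representatives $P$ of degree $k$.

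\begin{lem}\label{l:nf}
\begin{enumerate}
\item[(a)] For $L\in\bar\sigma$ we have $\ord^L(m)=\ord^L(R_\sigma(m))$. Hence, for $m\ne0$, the function $L\mapsto\ord^L(m)$ is continuous, and is convex on each $\bar\sigma$.
\item[(b)] If $m\in M$ lies in the right side of \eqref{rays}, then for large $k$ it has a lift $\mathbf m\in\bM_k$ with $\ord^L(\mathbf m)\le L(w)$ for all $L\in\R^p_{\ge0}$.
\item[(c)] There is $\tilde L\in\mathcal U$, negative on each coordinate and positive on the product of each coordinate with its derivative, such that $R_\sigma$ does not raise the $\tilde L$-order, and strictly lowers that of every nonstandard monomial.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $L\in\sigma$, division gives $\ord^L(R_\sigma(m))\le\ord^L(P)$ for every representative $P$. By Dickson's lemma an operator has finitely many maximal weights. So both sides are maxima of finitely many linear functions of $L$, and the inequality extends to $\bar\sigma$.

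(b) Choose a suitable representative for each $L\in\cL(\EV)$, and take $k$ larger than their degrees. The inequality holds on the rays, hence everywhere by convexity.

(c) In each element $Q$ of the basis, keep the finitely many monomials that are not proper multiples of another one by a monomial in $x,t$. The leading monomial is among them. Let $\rho$ be a linear form with positive coefficients which orders the exponents kept as $<_0$ does. For $L\in\sigma$ and small $\varepsilon>0$, put $\tilde L=L+\varepsilon(|\beta|+|\nu|)-\varepsilon^2\rho$. This form has the required signs, and the leading monomial of $Q$ is its only monomial of maximal $\tilde L$-value. So $R_\sigma$ is also the remainder for $\tilde L$, and does not raise the $\tilde L$-order. Finally, a nonstandard monomial $u$ differs from a multiple of some $Q$ by an operator of $\tilde L$-order less than $\tilde L(u)$.
\end{proof}

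Part (b) recovers Bahloul's identity \eqref{rays}.

\subsection{The module generated by $f^s$}

Put $F=f_1\cdots f_p$ and $\cF=\cO_n[1/F,s]f^s$. Following Malgrange, $\D$ acts on $\cF$ by $t_j\cdot a(s)f^s=a(s+\e_j)f_jf^s$ and $\p_{t_j}=-s_jt_j^{-1}$. For $I=\operatorname{Ann}_\D f^s$ we have $\delta=f^s$ and $M=\bigoplus_\nu\cO_n\p_t^\nu\delta\subset\cF$. Let $F_kM$ be the sum of the terms with $|\nu|\le k$. The operators $\p_{x_l}$ and $s_j$ map $F_kM$ to $F_{k+1}M$.

For $a\in\Z^p$ put $[s]_a=\prod_j\prod_{0\le k<a_j}(s_j-k)$. Write $a=a^+-a^-$ with $a^\pm\in\N^p$ of disjoint supports. On $\cF$,
\begin{equation}\label{falling}
[s]_a\,t^{-a}=\pm\p_t^{a^+}t^{a^-},
\end{equation}
and the right side has weight $a$. The operators of weights $\le w$ are the finite sums of products of $\p_t^{a^+}t^{a^-}$, $a\le w$, with operators of weights $\le0$. Since $V_0(M)=\D_n[s]f^s$, we get
\begin{equation}\label{Vw}
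V_w(M)=\sum_{a\le w}[s]_a\,t^{-a}\D_n[s]f^s\ \subset\ \D_n[s]f^{s-w},
\end{equation}
and the inclusion is an equality when $w\le0$.

\subsection{Resolution and vanishing}\label{s:res}

Let $X$ be a small neighbourhood of $0\in\C^n$. Let $\pi:Y\to X$ be a projective morphism from a manifold, which is an isomorphism over $\{F\ne0\}$, and such that the reduced preimage $E=\sum_iE_i$ of $\{F=0\}$ has simple normal crossings. As $X$ is smooth, $\pi$ is an isomorphism over an open set $X^\circ$ whose complement is analytic of codimension at least $2$. Put $\mathcal A^j=\Omega^j_Y(\log E)(-E)$.

\begin{theo}[Steenbrink]\label{t:van}
$R^q\pi_*\mathcal A^j=0$ for $j+q>n$.
\end{theo}

In the algebraic case this is \cite[Theorem 2]{St}. The analytic case follows from Saito's theory, as follows. The complex $\mathcal A^j[n-j]$ is $\mathrm{gr}^F_{-j}\mathrm{DR}$ of the extension by zero of the constant Hodge module on $Y\setminus E$ \cite[3.11]{Sai2}. The direct image of this module under $\pi$ is strict \cite[2.14]{Sai2}. It is concentrated in degree $0$, because the extension by zero of $\Q_{\{F\ne0\}}[n]$ is perverse on $X$. Since $\mathrm{gr}^F\mathrm{DR}$ commutes with direct images \cite[2.3.7]{Sai1}, the complex $R\pi_*\mathcal A^j[n-j]$ is a graded piece of the de Rham complex of a filtered $\D_X$-module. It therefore lies in degrees $\le0$.

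\section{Proof of Theorem \ref{T1}}

For $p=2$ the forms $L$ fill a segment, and the proof in \cite{Ba} moves from one end to the other. In general they fill the simplex
\[
\Delta=\{L\in\R^p_{\ge0}:L(\one)=1\},
\]
and we use sheaf cohomology on $\Delta$ instead. By Lemma \ref{l:nf}(a) there is a subsheaf $\cV_{w,k}$ of the constant sheaf $\bM_k$ on $\Delta$ whose stalk at $L$ is
\[
\{m\in\bM_k:\ord^L(m)<L(w)+1\}.
\]
For $L\in\bar\sigma$, this stalk is the space of convergent sums of $\sigma$-standard monomials of degree $k$ whose weights $a$ satisfy $L(a-w)<1$. A monomial of weight $a$ and degree $l$ maps $\cV_{w,k}$ to $\cV_{w+a,k+l}$. Thus $\cV=\bigoplus_{w,k}\cV_{w,k}$ is a sheaf of modules, graded by weight and degree, over the commutative ring
\[
S=\C[\p_x,\p_t,z].
\]
We write $\mathrm{Kos}$ for the Koszul complex on the variables of $S$, with its $j$-th term in cohomological degree $-j$ and with the natural weight and degree. Cohomology is always taken in one weight and one degree at a time.

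\begin{lem}\label{l:t}
If $w_j<-A_j$, then $t_j:\cV_{w+\e_j,k}\to\cV_{w,k}$ induces an isomorphism on $H^*(\Delta,-)$.
\end{lem}

\begin{lem}\label{l:kos}
The cohomology sheaf $\mathcal H^{-j}(\mathrm{Kos}(\cV))$ vanishes in degrees $k>jd$.
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $r=(p-1)d$, and let $W_w$ be the sum in the statement. Then $\p_{x_l}W_w\subset W_w$ and $\p_{t_j}W_w\subset W_{w+\e_j}$.

Let $c_j(w)=\max(0,-A_j-w_j)$ for $j<p$, and $c_p(w)=0$. Put $\cV'_{w,k}=\cV_{w+c(w),k}$ and
\[
\tau=t^{c(w)}:\cV'_{w,k}\longrightarrow\cV_{w,k}.
\]
We make $\cV'$ a graded $S$-module. The variables $\p_x,z$ act as before. The map $\p_{t_j}:\cV'_{w,k}\to\cV'_{w+\e_j,k+1}$ is the usual one if $c_j(w)=0$, and is $t_j\p_{t_j}+c_j(w)z$ otherwise. These maps commute. The identity $\p_{t_j}t_j^c=t_j^{c-1}(t_j\p_{t_j}+cz)$ shows that $\tau$ is $S$-linear. By Lemma \ref{l:t}, $\tau$ is an isomorphism on cohomology.

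Let $C$ be the complex of global sections of the Godement resolution of $\cV'$. It is a complex of graded $S$-modules starting with $C^0_{w,k}=\prod_{L\in\Delta}(\cV'_{w,k})_L$. We have
\[
T^0:=H^0(\mathrm{Kos}(C))\simeq\mathbb H^0(\Delta,\mathrm{Kos}(\cV)).
\]
This space has a finite filtration by subquotients of the $H^j(\Delta,\mathcal H^{-j}(\mathrm{Kos}(\cV)))$, where $0\le j\le\dim\Delta=p-1$. By Lemma \ref{l:kos}, $T^0$ lives in degrees $\le r$.

Choose a minimal free model of $C$, that is, a quasi-isomorphism $S\otimes T\to C$ where the differential of $S\otimes T$ vanishes modulo the variables of $S$. It is built by induction on the degree $k\ge0$, by adjoining generators of degree $k$ which kill the cohomology of the mapping cone in degree $k$. Minimality gives $T\simeq H^*(\mathrm{Kos}(C))$. Since $C^{-1}=0$, every cocycle of $C^0$ is the image of an element of $S\otimes T^0$. Hence
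\begin{equation}\label{gen}
H^0(\Delta,\cV')\subset S\cdot C^0_{\le r},
\end{equation}
where $C^0_{\le r}$ is the part of degree at most $r$.

Let $\mathrm{ev}:C^0\to M$ take the component at the vertex $\e_p$, apply $\tau$, and set $z=1$. This map is $S$-linear. Consider an element of $C^0_{a,k}$ with $k\le r$. Its component at $\e_p$ is represented by an operator whose weights have last entry $\le a_p$. After setting $z=1$, this operator is a finite sum of terms $\varphi(x,t)\p_x^\beta\p_t^\nu$ with $|\nu|\le r$. After multiplication by $t^{c(a)}$, the weights of such a term have $j$-th entry at most
\[
\nu_j-c_j(a)\le a_j+A_j+\nu_j\qquad(j<p),
\]
and last entry at most $a_p$. So $\mathrm{ev}(C^0_{a,k})\subset W_a$. By \eqref{gen}, $\mathrm{ev}$ maps $H^0(\Delta,\cV'_{w,k})$ into $W_w$ for all $w$ and $k$.

Now let $m\in\Vb_w(M)$. By Lemma \ref{l:nf}(b) it lifts to a global section of some $\cV_{w,k}$. This section is $\tau(m')$ for a global section $m'$ of $\cV'_{w,k}$. Therefore $m=\mathrm{ev}(m')\in W_w$.
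\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{l:t}]
Let $a_j<-A_j$. A monomial of weight $a$ is divisible by $t_j^{A_j+1}$, so removing one factor $t_j$ does not affect its divisibility by a leading monomial. Hence, for each $\sigma$:
\begin{itemize}
\item[$(*)$] multiplication by $t_j$ is a bijection from the $\sigma$-standard monomials of weight $a+\e_j$ to those of weight $a$.
\end{itemize}
The stalk of $\cV_{w,k}$ at $\e_j$ involves only weights with $a_j\le w_j$. By $(*)$, our map is bijective on the stalks at $\e_j$.

It remains to consider cohomology with compact supports on $\Delta\setminus\{\e_j\}$. Project this set from $\e_j$ to the opposite face. By base change, it suffices to treat each fibre $[L_0,\e_j)$. The fibre is a finite disjoint union of intervals $[L',L'')$, oriented towards $\e_j$, each with closure in some $\bar\sigma$. So it suffices to treat one such interval.

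On $[L',L'']$, let $\cV^\flat\subset\cV_{w,k}$ be the subsheaf of elements which also lie in the stalk at $L'$. Define the subsheaf of $\cV_{w+\e_j,k}$ in the same way; $t_j$ respects these subsheaves. By convexity the stalks of $\cV^\flat$ decrease from $L'$ to $L''$. So on $[L',L'')$ it is a filtered union of finite direct sums of sheaves $\C_{[L',L)}$. A half-open interval has no cohomology with compact supports. Hence $H_c^*([L',L''),\cV^\flat)=0$, and likewise for $w+\e_j$.

The stalk of $\cV_{w,k}/\cV^\flat$ at $L$ is the space of convergent sums of standard monomials whose weights satisfy
\[
L(a-w)<1\le L'(a-w).
\]
For such $a$, the affine function $L\mapsto L(a-w)$ decreases towards $\e_j$. Thus $a_j-w_j<1$, and so $a_j<-A_j$. By $(*)$, $t_j$ is an isomorphism between the two quotient sheaves.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:kos}]
Fix $L\in\Delta\cap\bar\sigma$, a weight $w$ and a degree $k>jd$. Let $K_\bullet$ be the corresponding part of the stalk of $\mathrm{Kos}(\cV)$, indexed homologically. Its elements are convergent sums of terms $e_\Lambda\otimes u$, where $\Lambda$ is a set of variables of $S$ and $u$ is a $\sigma$-standard monomial. Attach to such a term the commutative product $\hat u=u\prod_{\zeta\in\Lambda}\zeta$. The term is allowed exactly when $\hat u$ has degree $k$ and its weight $a$ satisfies $L(a-w)<1$.

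Filter $K_\bullet$ by $\tilde L(\hat u)$, with $\tilde L$ as in Lemma \ref{l:nf}(c). Modulo terms of lower order, $R_\sigma(\zeta u)$ is the commutative product of $\zeta$ and $u$ if that product is standard, and is zero otherwise. So the graded complex splits according to $\hat u$. The summand with $\hat u=x^\alpha t^\mu\zeta^\gamma$ is the part of multidegree $\gamma$ of $\mathrm{Kos}(S/J_{\alpha,\mu})$. Here $J_{\alpha,\mu}$ is spanned by the monomials of $S$ whose product with $x^\alpha t^\mu$ is nonstandard. This ideal is generated in degrees $\le d$. By the Taylor resolution, $\mathrm{Tor}^S_j(S/J_{\alpha,\mu},\C)$ vanishes in degrees $>jd$. Thus the graded complex is exact at the $j$-th place.

Only finitely many monomials of degree $k$ have $\tilde L$-value above a given bound. Subtracting boundaries, we can therefore make the $\tilde L$-order of any cycle $\eta\in K_j$ as negative as we wish. The coefficients of the new cycle then lie in an arbitrarily high power of the maximal ideal $\mathfrak m\subset\cO$. Now $K_j$ is an $\cO$-submodule of a finite sum of copies of $\bM_{k-j}$. By the Artin--Rees lemma, $\eta$ is homologous, for every $N$, to a cycle in $\mathfrak m^NK_j$.

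Let $K'_\bullet$ be the corresponding part of the Koszul complex of $\p_x,\p_t$ on $\cV_L/z\cV_L$. As $z$ is injective, the natural map $K_\bullet\to K'_\bullet$ is a quasi-isomorphism, and it is $\cO$-linear in each term. The complex $K'_\bullet$ consists of finite $\cO$-modules. Its differential is $\cO$-linear, because the commutators $\p(\varphi)z$ act as zero. By Artin--Rees again, the class of $\eta$ lies in $\bigcap_N\mathfrak m^NH_j(K'_\bullet)$, which is zero by Krull's theorem.
\end{proof}

\begin{rem}\label{r:linear}
Let $p$ and $d$ be even, and let $I$ be generated by the $\p_{t_{2i-1}}^d-\p_{t_{2i}}^d$, $1\le i\le p/2$. Up to sign these form all the standard bases, so $A=0$. The element $m=\prod_i\p_{t_{2i}}^d\delta$ lies in $\Vb_w(M)$ for $w=\frac d2\one$, since in each pair we may use the variable on which $L$ is smaller. The polynomial $u=\prod_i(t_{2i-1}^d+t_{2i}^d)$ is killed by $I$, and $(mu)(0)\neq0$. If $P$ has weights $\le w+\nu$ with $\nu\in\N^p$, and $(Pu)(0)\ne0$, then an exponent of $u$ is $\le w+\nu$. This forces $|\nu|\ge pd/4$. So the bound on $|\nu|$ in Theorem \ref{T1} is optimal up to a factor $4$. We do not know the best single shift for arbitrary ideals.
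\end{rem}

\section{Proof of Theorem \ref{T2}}

From now on $I=\operatorname{Ann}_\D f^s$. We use the resolution to build a filtration which lies in the sum of Theorem \ref{T2}(a), and then show that it contains $\Vb$.

\subsection{A lattice obtained from the resolution}\label{s:lattice}

For a divisor $G=\sum c_iE_i$ with integer coefficients, let $\cK_G$ be the complex of $\C[\xi_1,\dots,\xi_n,s]$-modules on $Y$ given by
\[
\cK_G^j=\mathcal A^j(G)\otimes_\C\C[\xi,s],\qquad
\nabla=\dd+\sum_ls_l\,\dd\log(f_l\circ\pi)\wedge{}-\sum_l\xi_l\,\dd(x_l\circ\pi)\wedge{}.
\]
Let $F_k\cK_G$ be the subcomplex whose $j$-th term consists of the polynomials in $\xi,s$ of degree $\le k-n+j$. We write $H^q$ for the stalk at $0$ of $R^q\pi_*$. It commutes with filtered unions.

Over $X^\circ$, the sheaf $R^n\pi_*F_k\cK_G$ is the cokernel of the last differential. The rule
\[
h\,\dd x\otimes\xi^\beta q(s)\longmapsto q(s)\,\p_x^\beta(hf^s)
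\]
vanishes on the image of $\nabla$, by the formula for $\p_{x_l}(hf^s)$. It takes values in $F^{-c}\cO_X[s]_{\le k}f^s$ for some $c$. This is a free $\cO_X$-module of finite rank, so by Hartogs' theorem its sections extend from $X^\circ$ to $X$. We obtain a map
\[
H^n(\cK_G)\longrightarrow\cF,
\]
which is $\C[\xi,s]$-linear when $\xi_l$ acts on $\cF$ as $\p_{x_l}$. Let $\cN(G)$ be its image; it increases with $G$. Put $K_\pi=\sum k_iE_i$ and $G_a=\sum N_i(a)E_i$ for $a\in\Z^p$.

\begin{prop}\label{p:lattice}
\begin{enumerate}
\item[(a)] $\D_n[s]f^s\subset\cN(-K_\pi)\subset\cN(0)$.
\item[(b)] $\cN(G_a)=t^{-a}\cN(0)$.
\item[(c)] For $G=\sum c_iE_i$ and $G'=\sum c_i'E_i$ we have $q_{G,G'}\,\cN(G)\subset\cN(G')$, where
\[
q_{G,G'}=\prod_i\ \prod_{c'_i\le k<c_i}(N_i(s)-k).
\]
\item[(d)] $\cN(0)\subset\sum_{\nu\in\N^p,\,|\nu|\le n-1}V_\nu(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $h\in\cO_n$, the form $\pi^*(h\,\dd x)$ is a section of $\mathcal A^n(-K_\pi)=\Omega_Y^n(-K_\pi)$. It is a cocycle, and its class maps to $hf^s$.

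(b) The map $\eta(\xi,s)\mapsto(f^{-a}\circ\pi)\,\eta(\xi,s-a)$ is an isomorphism of complexes $\cK_0\to\cK_{G_a}$. It corresponds to $t^{-a}$ on $\cF$.

(c) We use the residue homotopy (compare \cite{EV}). Take local coordinates adapted to $E$, with $E_i=\{y=0\}$. The contraction $\iota$ with $y\p_y$ acts on $\cK_G/\cK_{G-E_i}$, and this action does not depend on the coordinates. On this quotient the Lie derivative along $y\p_y$ is multiplication by $1-c_i$. Moreover, modulo $y$ we have $\iota\,\dd\log(f_l\circ\pi)=\ord_{E_i}(f_l\circ\pi)$ and $\iota\,\dd(x_l\circ\pi)=0$. Cartan's formula gives
\[
\iota\nabla+\nabla\iota=N_i(s)+1-c_i .
\]
So this polynomial kills the hypercohomology of the quotient, and maps $\cN(G)$ into $\cN(G-E_i)$. Repeating this, $q_{G,G'}$ maps $\cN(G)$ into $\cN(\min(G,G'))\subset\cN(G')$.

(d) Write $\cK=\cK_0$, and let $\cK^{\ge j}$ be the subcomplex of terms of cohomological degree $\ge j$. There are exact sequences
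\[
H^n(\cK^{\ge j+1})\longrightarrow H^n(\cK^{\ge j})\longrightarrow H^{n-j}(\mathcal A^j)\otimes\C[\xi,s].
\]
For $j=0$ the last term vanishes, because $\dim\pi^{-1}(0)<n$. Let $1\le j\le n$. The subcomplex $F_{n-j}\cK\subset\cK^{\ge j}$ starts with $\mathcal A^j$. Its term in degree $j'>j$ is a finite sum of copies of $\mathcal A^{j'}$, and $H^{n+1-j'}(\mathcal A^{j'})=0$ by Theorem \ref{t:van}. Hence $H^n(F_{n-j}\cK)\to H^{n-j}(\mathcal A^j)$ is onto. By descending induction on $j$, the image of $H^n(F_{n-1}\cK)$ generates $H^n(\cK)$ over $\C[\xi,s]$.

Since $\mathcal A^n=\Omega^n_Y$, the coefficient $h$ in our rule is holomorphic on $X^\circ$ when $G=0$. So over $X^\circ$ a class in $H^n(F_{n-1}\cK)$ maps into the sheaf $\bigoplus_{|\nu|\le n-1}\cO_X\p_t^\nu\delta$, which is free of finite rank. By Hartogs' theorem its image lies in $F_{n-1}M$. Thus $\cN(0)\subset\C[\p_x,s]\,F_{n-1}M$, and (d) follows.
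\end{proof}

\subsection{Comparison with the saturation}\label{s:comp}

Put $U_w=\sum_{a\le w}[s]_a\,\cN(G_a)$. This is a $\C[s]$-module. By \eqref{falling}, \eqref{Vw} and Proposition \ref{p:lattice}(a), (b), (d),
\begin{equation}\label{sandwich}
V_w(M)\subset U_w\subset\sum_{\nu\in\N^p,\ |\nu|\le n-1}V_{w+\nu}(M).
\end{equation}
Theorem \ref{T2}(a) is therefore a consequence of the next statement.

\begin{prop}
For every $w\in\Z^p$ we have $\Vb_w(M)\subset U_w$.
\end{prop}

\begin{proof}
Let $m\in\Vb_w(M)$. The polynomials $q$ with $qm\in U_w$ form an ideal of $\C[s]$. By the Nullstellensatz it suffices to find, for each $\lambda\in\C^p$, such a $q$ with $q(\lambda)\neq0$. Put $\rho=\operatorname{Re}\lambda$. Let $\kappa$ be any admissible shift, for example that of Theorem \ref{T1}. For $T>0$ set
\[
w'=\lfloor\rho+T(w-\rho)\rfloor-\kappa ,
\]
with integer parts taken componentwise. Choose $T$ so large that $L(w')\ge L(w)$ for each of the finitely many $L\in\cL(\EV)$ with $L(w)>L(\rho)$.

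We first move $m$ from $w$ to $w'$. Let
\[
q_0=\prod_{L\in\cL(\EV)}\ \prod_{L(w')<k\le L(w)}b_L(L(s)-k).
\]
In each factor we have $k\le L(w)\le L(\rho)$, by the choice of $T$. The roots of $b_L$ are negative, so $q_0(\lambda)\neq0$. By \eqref{bL}, \eqref{rays} and \eqref{sandwich},
\[
q_0m\in\Vb_{w'}(M)\subset V_{w'+\kappa}(M)\subset U_{w'+\kappa}.
\]
Thus $q_0m$ is a finite sum of elements of modules $[s]_a\cN(G_a)$ with $a-\rho\le T(w-\rho)$.

We now bring each of these modules back into $U_w$. Fix such an $a$ and define $a'\le w$ by
\[
a'_j=\begin{cases}\lambda_j&\text{if }\lambda_j\in\N\text{ and }a_j\le\lambda_j<w_j,\\ w_j&\text{otherwise.}\end{cases}
\]
In both cases $a_j-\rho_j\le T(a'_j-\rho_j)$. Put
\[
q_a=q_{G_a,G_{a'}}\cdot\prod_j\ \prod_{\max(a_j,0)\le k<a'_j}(s_j-k).
\]
By Proposition \ref{p:lattice}(c),
\[
q_a[s]_a\cN(G_a)\subset[s]_{a'}\cN(G_{a'})\subset U_w.
\]
We claim that $q_a(\lambda)\ne0$. If a factor $s_j-k$ vanished at $\lambda$, we would have $\lambda_j\in\N$ and $a_j\le\lambda_j<a'_j\le w_j$, contrary to the definition of $a'_j$. If a factor $N_i(s)-k$ vanished at $\lambda$, we would have $N_i(a')\le N_i(\rho)<N_i(a)$. Since $N_i$ has nonnegative coefficients, this would give
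\[
0<N_i(a-\rho)\le T\,N_i(a'-\rho)\le0,
\]
which is absurd. The product of $q_0$ and of the finitely many $q_a$ is the required $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
The first assertion follows from Theorem \ref{T2}(a). For the second, put $v'=v+(n-1)\one$. The displayed polynomial is $q_{G,G'}$ with $G=-K_\pi$ and $G'=G_{-v'}$. By Proposition \ref{p:lattice} and \eqref{Vw}, it maps $f^s$ into
\[
t^{v'}\cN(0)\subset t^{v'}V_{(n-1)\one}(M)\subset V_{-v}(M)=\D_n[s]f^{s+v}.\qedhere
\]
\end{proof}

\subsection{End of the proof: optimality}

It remains to prove necessity in Theorem \ref{T2}(b). There is nothing to prove for $n=1$. Let $r=n-1\ge1$. By symmetry it suffices, given $\kappa\in\N^p$ with $\kappa_1<r$, to find $f$ such that $\Vb_0(M)\not\subset V_\kappa(M)$.

Choose an integer $\ell>2r+\kappa_2+\dots+\kappa_p$, and let
\[
g(y)=\sum_{i=1}^r\big(y_i^\ell-\ell c_i^{\ell-1}y_i\big)
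\]
with generic $c_i\in\C$. This polynomial has $\mu=(\ell-1)^r$ nondegenerate critical points $(c_i\zeta_i)_i$, where $\zeta_i^{\ell-1}=1$. The critical values $(1-\ell)\sum c_i^\ell\zeta_i$ are distinct and nonzero. Take
\[
f_1=x_n^\ell\,g(x_1/x_n,\dots,x_r/x_n),\qquad f_2=\dots=f_p=x_n,
\]
and put $L_0=(\ell,1,\dots,1)$. Let $\Bbbk=\C(s_1,s_3,\dots,s_p)$ be the fraction field of $\C[s]/(L_0(s)+n)$, and set
\[
H=\Bbbk[y,1/g]\Big/\sum_i\Big(\p_{y_i}+s_1\frac{\p_{y_i}g}{g}\Big)\Bbbk[y,1/g].
\]
Define a $\C[s]$-linear map $\Phi:\cF\to H$ by $\Phi(af^s)=[a_0(y,1,s)]$, where $a_0$ is the homogeneous component of degree $0$ in $x$ of $a(x,s)$.

By the definition of $H$, the map $\Phi$ kills $\p_{x_l}\cF$ for $l<n$. It also kills $\p_{x_n}\cF$. Indeed, only elements $\p_{x_n}(x_nbf^s)$ with $b$ homogeneous of degree $0$ matter, and Euler's identity gives
\[
\sum_{l=1}^n\p_{x_l}(x_lbf^s)=(L_0(s)+n)\,bf^s .
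\]
The following lemma completes the proof of Theorem \ref{T2}.

\begin{lem}
The $\Bbbk$-span of $\Phi(V_\kappa(M))$ has dimension less than $\mu$. That of $\Phi(\Vb_0(M))$ has dimension at least $\mu$.
\end{lem}

\begin{proof}
Put $e=L_0(\kappa)$. By the choice of $\ell$, we have $e<r(\ell-2)$. By \eqref{Vw} and the vanishing of $\Phi$ on derivatives, $\Phi(V_\kappa(M))\subset\Phi(\cO_n[s]f^{s-\kappa})$. This lies in the image of the map
\[
\Bbbk[y]_{\le e}\longrightarrow H,\qquad h\longmapsto[hg^{-\kappa_1}].
\]
Applying the relations of $H$ to $hg^{1-\kappa_1}$, we see that the kernel contains
\[
h\,\p_{y_i}g+\theta\,g\,\p_{y_i}h\qquad(\deg h\le e-\ell+1),\qquad\text{where }\theta=(s_1+1-\kappa_1)^{-1}.
\]
As $\theta$ is transcendental over $\C$, the rank of this family is at least its rank at $\theta=0$. There the relations are $\ell h\,(y_i^{\ell-1}-c_i^{\ell-1})$. They reduce every polynomial of degree $\le e$ to a combination of monomials of degree $\le e$ with all exponents $\le\ell-2$. There are fewer than $\mu$ such monomials, because $e<r(\ell-2)$. This proves the first assertion.

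For $j\ge0$ consider
\[
m_j=t_1^j\p_{t_2}^{\ell j}\delta=\pm[s]_{\ell j\e_2}\,(f_1/x_n^\ell)^jf^s\in V_0^{L_0}(M).
\]
By \eqref{bL} and \eqref{rays}, we have $q_jm_j\in\Vb_0(M)$ for some product $q_j$ of polynomials $b_L(L(s)-k)$ with $L\in\cL(\EV)\setminus\{L_0\}$. These $L$ are not proportional to $L_0$. So $q_j$ is nonzero in $\Bbbk$, and so is $[s]_{\ell j\e_2}$. Hence the span of $\Phi(\Vb_0(M))$ contains all the classes $[g^j]$.

We show that $[1],[g],\dots,[g^{\mu-1}]$ are independent, by formal stationary phase. At a critical point $P$, the Morse lemma gives coordinates $u$ with $g=g(P)\exp(-\frac12\sum u_i^2)$. For a holomorphic germ $h$ at $P$, write $h\,\dd y=\sum_\gamma h_\gamma u^\gamma\,\dd u$ and put
\[
J_P(h)=\sum_{\gamma\in\N^r}h_{2\gamma}\,s_1^{-|\gamma|}\prod_i(2\gamma_i-1)!!\ \in\ \C[[1/s_1]],
\]
with $(-1)!!=1$. Extend $J_P$ to a $\Bbbk$-linear map from $\Bbbk[y,1/g]$ to the field $\C(s_3,\dots,s_p)((1/s_1))$. Multiplied by $\dd y$, the relations of $H$ are forms $\dd\eta+s_1\,\dd\log g\wedge\eta$. In the coordinates $u$, these are sums of terms $(\gamma_iu^{\gamma-\e_i}-s_1u^{\gamma+\e_i})\,\dd u$, and $J_P$ vanishes on each of them. So $J_P$ factors through $H$. Finally,
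\[
J_P(g^j)=\epsilon_P\,g(P)^j+O(1/s_1),
\]
where $\epsilon_P\ne0$ is the Jacobian of the change of coordinates at $P$. The critical values are distinct, so the determinant of $(J_P(g^j))_{P,\,0\le j<\mu}$ has a nonzero constant term, by Vandermonde's formula.
\end{proof}

\end{document}
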